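# Harnack inequalities for nonlocal parabolic $p$-Laplace equations: sharp kernel conditions and sharp dependence on the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the intrinsic Harnack inequality, with a time-integrated tail, for parabolic equations of fractional $p$-Laplace type in the range $p>2n/(n+s)$. The constants stay bounded as $s\uparrow1$, and the kernel need not have a pointwise lower bound. Among time-independent coercive kernels with the natural upper bound, the inequality with a waiting time holds exactly when the kernel satisfies the averaging condition (UJS). The inequality without a waiting time holds exactly when the kernel has a pointwise lower bound. For the latter inequality, the best constant is of order $(1-s)^{-1}$ if $p>2$ and stays bounded if $p<2$.

## 1. Introduction

Put $N=n+sp$ and $F(a)=|a|^{p-2}a$. We study
$$
\partial_tu+\mathcal Lu=0,\qquad \mathcal Lu(x,t)=\mathrm{P.V.}\int_{\mathbb R^n}F\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy. \tag{1.1}
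$$

### 1.1 Previous results

For $p>2$ and $K\asymp|x-y|^{-N}$, Prasad [P] proved that a value $k=u(x_0,t_0)$ is controlled by the infimum of $u$ on $B_r(x_0)\times(t_0,t_0+2k^{2-p}r^{sp})$ and a time-integrated tail of $u_-$. There is no waiting time, in contrast with the local theory of DiBenedetto, Gianazza and Vespri [DGV].

Savchenko, Skrypnik and Yevgenieva [SSY1, SSY2] proved inequalities with a waiting time for doubly nonlinear equations. Cassanello, De Filippis and Stanko [CDS] removed the waiting time for these equations. For (1.1), their theorem covers $p>2n/(n+s)$. When $p<2$ it assumes global nonnegativity and a time-independent kernel; time-dependent kernels are covered only if $sp(p-1)+n(p-2)>0$.

All these results assume two-sided pointwise bounds on $K$, and their constants depend on $s$ in an unspecified way. Intrinsic Harnack estimates also appear in a 2026 preprint of Liao, which I know only through the accounts in [SSY1, CDS].

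More is known for $p=2$. Kassmann and Weidner [KW] proved a Harnack inequality with waiting time that is uniform as $s\uparrow1$, and they treated kernels satisfying (UJS). The necessity of (UJS) in the linear theory is shown in [BBK, CKW].

### 1.2 Setting

Fix $n\ge1$, $s_0\in(0,1)$, $\Lambda\ge1$ and
$$p>\frac{2n}{n+s_0},\qquad\text{equivalently}\qquad s_0p+n(p-2)>0. \tag{1.2}$$
We call $n,p,s_0,\Lambda$ the *data*. The order $s\in[s_0,1)$ is **not** part of the data.

The kernel $K\ge0$ is measurable and symmetric in $(x,y)$. We consider the following conditions, each for a.e. $t$.

- **(U)** $K(x,y,t)\le\Lambda(1-s)|x-y|^{-N}$.
- **(C)** For every ball $B$ and every $f\in W^{s,p}(\Lambda B)$,
$$(1-s)\iint_{B\times B}\frac{|f(x)-f(y)|^p}{|x-y|^N}\le\Lambda\iint_{\Lambda B\times\Lambda B}|f(x)-f(y)|^pK(x,y,t).$$
- **(UJS)** For every $\rho>0$ and a.e. $(x,y)$ with $|x-y|\ge2\rho$,
$$K(x,y,t)\le\frac{\Lambda}{|B_\rho|}\int_{B_\rho(x)}K(z,y,t)\,dz.$$
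- **(L)** $K(x,y,t)\ge\Lambda^{-1}(1-s)|x-y|^{-N}$.

Conditions (U) and (L) imply (C) and (UJS), after enlarging $\Lambda$. The latter conditions are strictly weaker than (L). For example, take $K=(1-s)\mathbf 1_\Gamma(x-y)|x-y|^{-N}$, where $\Gamma$ is an open circular double cone with unit axis $e$. Then (UJS) follows from the convexity of each half of $\Gamma$. Condition (C) follows by averaging the triangle inequality over intermediate points $z\in B_{|x-y|}(x+L|x-y|e)$, with $L$ large.

Write
$$\mathcal E(f,\varphi)=\tfrac12\iint F(f(x)-f(y))(\varphi(x)-\varphi(y))K\,dx\,dy,\qquad \mathcal E(f)=\mathcal E(f,f).$$
Weak solutions in $\Omega\times I$ are defined as in [P]. They belong to $C_{\rm loc}(I;L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega))$, the function $t\mapsto\int|u|^{p-1}(1+|y|)^{-N}dy$ is locally integrable, and (1.1) holds with $\langle\mathcal Lu,\varphi\rangle=\mathcal E(u,\varphi)$. Sub- and supersolutions are defined in the same way. All suprema and infima are essential.

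### 1.3 Results

Given $\theta,k,r>0$ and $(x_0,t_0)$, put $\tau=\theta k^{2-p}r^{sp}$ and $J=(t_0-\tau,t_0+2\tau)$. Our hypothesis on $u$ is the following.

**(H)** *The function $u$ is a locally bounded weak solution in $B_{4r}(x_0)\times J$, it is nonnegative there, and*
$$\sup_{B_r(x_0)\times(t_0-\tau/2,\,t_0)}u\ge k.$$

For continuous $u$ one may take $k=u(x_0,t_0)$. The tail is
$$\mathcal T=(1-s)\int_J\int_{\mathbb R^n\setminus B_{4r}(x_0)}\frac{u_-(y,t)^{p-1}}{|y-x_0|^N}\,dy\,dt.$$
Below, $\theta_0>0$ depends only on the data, and $C$ only on the data and $\theta$.

**Theorem 1 (uniform Harnack inequality).** *Assume (U), (C) and (UJS). Let $\theta\ge\theta_0$ if $p>2$, and $0<\theta\le\theta_0$ if $p\le2$. Then (H) implies*
$$k\le C\Big(\inf_{B_r(x_0)\times(t_0+\tau,\,t_0+2\tau)}u+\mathcal T\Big). \tag{1.3}$$

**Theorem 2 (no waiting time).** *Assume (U) and (L). Let $\theta>0$ be arbitrary if $p>2$, and $0<\theta\le\theta_0$ if $p\le2$. Then (H) implies*
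$$k\le C_s\Big(\inf_{B_r(x_0)\times(t_0,\,t_0+2\tau)}u+\mathcal T\Big), \tag{1.4}$$
*where $C_s=C/(1-s)$ if $p\ge2$, and $C_s=C$ if $p<2$.*

**Theorem 3 (sharpness).** *Let $K$ be independent of time and satisfy (U) and (C).*

*(a) Suppose that (1.3) holds, for some $\theta$ and $C$, whenever $u$ is bounded, globally nonnegative and satisfies (H). Then $K$ satisfies (UJS) with some constant.*

*(b) If (1.4) holds in the same sense, then $K$ satisfies (L) with some constant.*

*(c) Let $p>2$ and $K=(1-s)|x-y|^{-N}$. For any $\theta$, a constant in (1.4) must satisfy $C_s\ge c(n,p,s_0)/(1-s)$. This remains true if (1.4) is required only for $k=u(x_0,t_0)$.*

**Comparison with earlier work.** Take $p>2$, $\theta=1$ and $k=u(x_0,t_0)$, and suppose $u\ge0$ in $B_R(x_0)\times J$ with $R\ge4r$. In the notation of [P], $\mathcal T=3(1-s)k^{2-p}(r/R)^{sp}\operatorname{Tail}_{p-1}^{p-1}$. Distinguishing which term in (1.4) is larger gives
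$$u(x_0,t_0)\le\frac{C}{1-s}\inf_{B_r(x_0)\times(t_0,t_0+2\tau)}u+C\Big(\frac rR\Big)^{\frac{sp}{p-1}}\operatorname{Tail}_{p-1}(u_-;x_0,R,J).$$
This is the main theorem of [P], now with the optimal dependence on $s$ in front of the infimum. Theorem 1 shows that, after a waiting time, both the factor $(1-s)^{-1}$ and the hypothesis (L) can be removed.

For continuous, globally nonnegative $u$, inequality (1.4) is false at the level $k=2C_su(x_0,t_0)$. So the supremum in (H) is below that level, provided the corresponding cylinder lies in the domain. Thus Theorem 2 also gives the sup–inf inequality of [CDS] for (1.1). For $p<2$ it adds uniformity in $s$, and it allows time-dependent kernels and sign changes outside the ball in the whole range (1.2).

For $p=2$, Theorems 1 and 3(a) are essentially known [KW, CKW]. I do not claim that the rate in Theorem 2 is optimal at $p=2$, and I do not treat doubly nonlinear equations.

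**Method.** The proof in [P] obtains positivity from long jumps. That source vanishes as $s\uparrow1$ and may be absent without (L). We use mass instead. A large value of $u$ forces a definite mass at an earlier time (Section 5), and mass forces later positivity under (U) and (C) alone (Sections 3 and 4).

Several tools are borrowed:

- time-dependent truncation levels, from [KW];
- Caccioppoli and logarithmic estimates, from [DKP];
- estimates for $L^1$ data, from [BG];
- changes of the time variable, from [DGV];
- a stopping argument of Krylov–Safonov type and comparison with a Dirichlet solution, as in [P].

## 2. Preliminaries

From now on (U) and (C) are in force. Constants depend only on the data unless stated otherwise. In double integrals we write $[f]=f(x)-f(y)$ and $\bar f=\max\{f(x),f(y)\}$. A *cutoff* is a compactly supported Lipschitz function with values in $[0,1]$. By $L^2$-continuity, bounds in a cylinder hold for every $t$ and a.e. $x$.

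We test equations with bounded Lipschitz functions of the solution, possibly shifted by an absolutely continuous function of time and multiplied by cutoffs. The chain rule for the time term is justified by Steklov averaging in the usual way.

The equation and all four kernel conditions are invariant under
$$\tilde u(x,t)=M^{-1}u(x_*+rx,\ t_*+M^{2-p}r^{sp}t), \tag{2.1}$$
where the new kernel is $r^NK$ in the new variables. The kernel conditions are also invariant under $C^1$ changes of time. We may assume that $K$ is defined for all times.

By (U),
$$\int\min\{1,L|x-y|\}^pK\,dy\le CL^p\qquad(L\ge1). \tag{2.2}$$
Set
$$\mathcal N(t)=(1-s)\int_{|y|\ge4}\frac{u_-^{p-1}}{|y|^N}\,dy,\qquad \mathcal P(t)=\int_{\mathbb R^n}\frac{u_+^{p-1}}{(1+|y|)^N}\,dy.$$
Using (U), fix $A$, depending only on the data, such that for every $u$
$$\int_{|y|\ge4}(a+u_-(y,t))^{p-1}K\,dy\le A\big(a^{p-1}+\mathcal N(t)\big)\qquad(x\in B_3,\ a\ge0). \tag{2.3}$$

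The Poincaré inequality of [BBM, Po] states that, on a ball $B$ of radius $\rho$,
$$\int_B|f-f_B|^p\le C(1-s)\rho^{sp}\iint_{B\times B}|[f]|^p|x-y|^{-N}.$$
With (C) this gives
$$\int_B|f-f_B|^p\le C\rho^{sp}\iint_{\Lambda B\times\Lambda B}|[f]|^pK. \tag{2.4}$$
Chaining finitely many small overlapping balls, we obtain
$$\int_{B_2}|f-f_{B_2}|^p\le C\iint_{B_{5/2}\times B_{5/2}}|[f]|^pK. \tag{2.5}$$

For $0\le f\in L^1\cap W^{s,p}(\mathbb R^n)$ and $h>0$ we also have
$$|\{f\ge h\}|\le Ch^{-p-sp/n}\|f\|_1^{sp/n}\,\mathcal E(f). \tag{2.6}$$
To see this, cover $\mathbb R^n$ by balls of volume $2\|f\|_1/h$ whose $\Lambda$-dilates have bounded overlap. On each of them $f_B\le h/2$. Apply Chebyshev's inequality and (2.4), and sum.

Finally, let $w=(z-\ell)_+$ with $\ell$ independent of $x$, and let $\eta$ be a cutoff. Then
$$F([z])[w\eta^p]\ge F([w])[w\eta^p]\ge|[w]|^p\bar\eta^p-p|[w]|^{p-1}\bar w\,\bar\eta^{p-1}|[\eta]|.$$
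Young's inequality gives
$$F([z])[w\eta^p]\ge c\big(|[w]|^p\bar\eta^p+|[w\eta]|^p\big)-C\bar w^p|[\eta]|^p. \tag{2.7}$$

**Lemma 2.1 (De Giorgi lemma).** *Let $\rho\in[\frac12,\frac32]$, $B'=B_{\rho+1/2}$ and $I=[a,a+d]$ with $0<d\le1$. Suppose that $z\le4$ and $\partial_tz+\mathcal Lz\le f$ in $B'\times I$, where $f$ is bounded and $f\le A$ on $\{z>0\}$. Suppose also that*
$$\int_Ig\,dt\le\frac14,\qquad g(t):=\sup_{x\in B'}\int_{\{z(\cdot,t)>4\}}z(y,t)^{p-1}K\,dy. \tag{2.8}$$
*There are $\nu_d>0$, depending on the data and $d$, and $\nu\in(0,1)$, depending only on the data, such that:*

1. *if $|\{z>0\}\cap(B'\times I)|\le\nu_d$, then $z\le\frac12$ in $B_\rho\times[a+d/2,a+d]$;*
2. *if $d\le\nu$ and $z(\cdot,a)\le0$ in $B'$, then $z\le\frac12$ in $B_\rho\times I$.*

*Proof.* Put
$$\rho_j=\rho+2^{-j-1},\qquad w_j=\Big(z-\int_a^tg-\frac{1-2^{-j}}4\Big)_+.$$
Let $\eta_j$ be a cutoff equal to $1$ on $B_{\rho_{j+1}}$, vanishing outside $B_{(\rho_j+\rho_{j+1})/2}$, with $|\nabla\eta_j|\le C2^j$. In case 1, let $a_j=a+\frac d2(1-2^{-j})$, and let $\chi_j(t)$ rise linearly from $0$ at $a_j$ to $1$ at $a_{j+1}$ and then stay equal to $1$. In case 2, let $a_j=a$ and $\chi_j=1$. Define
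$$Y_j=|\{w_j>0\}\cap(B_{\rho_j}\times(a_j,a+d))|.$$

Test with $w_j\eta_j^p\chi_j$. On $B_{\rho_j}\times B_{\rho_j}$ use (2.7) and (2.2). If $w_j\eta_j(x)>0$, then $z(x)>0$, and so
$$-\int_{\mathbb R^n\setminus B_{\rho_j}}F([z])K\,dy\le\int_{\mathbb R^n\setminus B_{\rho_j}}z_+(y)^{p-1}K\,dy\le C2^{jp}+g(t).$$
The term $g(t)$ cancels against the derivative of the level. Since $w_j\le4$ in $B'$, we get
$$\sup_{t\ge a_{j+1}}\int w_j^2\eta_j^p\,dx+\int_{a_{j+1}}^{a+d}\mathcal E(w_j\eta_j)\,dt\le C2^{jp}Y_j.$$
Here $C$ depends on $d$ only in case 1.

We have $\|w_j\eta_j\|_1\le C(\int w_j^2\eta_j^p)^{1/\max\{2,p\}}$. Also $w_j\eta_j\ge2^{-j-3}$ on the set defining $Y_{j+1}$. Integrating (2.6) in time therefore gives
$$Y_{j+1}\le Cb^jY_j^{1+\kappa},\qquad\kappa=\frac{s_0p}{n\max\{2,p\}},$$
with $b$ depending only on the data. Hence $Y_j\to0$ if $Y_0$ is small. In case 1 we have $Y_0\le\nu_d$, and in case 2 we have $Y_0\le\nu|B_2|$. The limiting level is at most $\frac12$. ∎

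## 3. An auxiliary Dirichlet problem

For bounded $v_0\ge0$, consider
$$\partial_tv+\mathcal Lv+AF(v)=0\ \text{ in }B_3\times(0,\infty),\qquad v=0\ \text{ outside }B_3,\qquad v(\cdot,0)=v_0. \tag{3.1}$$
The absorption term will compensate for the negative values of $u$.

Let $V$ be the space of $W^{s,p}(\mathbb R^n)$ functions vanishing outside $B_3$. By (1.2), $V\subset L^2$. The operator in (3.1) is monotone, continuous and coercive from $V$ to $V^*$, with growth of order $p-1$. The standard theorem for such operators [R, Ch. 8] gives a unique solution
$$v\in C([0,\infty);L^2)\cap L^p_{\rm loc}([0,\infty);V),\qquad \partial_tv\in L^{p'}_{\rm loc}([0,\infty);V^*).$$
Testing with positive parts shows that ordered data give ordered solutions and that $0\le v\le\sup v_0$. The problem is invariant under $v\mapsto\mu^{-1}v(x,\mu^{2-p}t)$.

Lemma 2.1(2), applied to $z=1-h^{-1}v(x,t_1+h^{2-p}t)$, gives
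$$v(\cdot,t_1)\ge h\ \text{ in }B_{3/2}\quad\Longrightarrow\quad v\ge h/2\ \text{ in }B_1\times[t_1,t_1+\nu h^{2-p}]. \tag{3.2}$$

**Lemma 3.1 (from mass to measure).** *Let $v_0$ vanish outside $B_{3/2}$, with $\int v_0=1$. There are $a>0$ and $T_1\in(0,1]$, and for each $T\in(0,T_1]$ there is $\alpha(T)>0$, such that*
$$|\{v(\cdot,t)\ge a\}\cap B_2|\ge\alpha(T)\qquad(T\le t\le T_1).$$

*Proof.* Let $\phi$ be bounded, Lipschitz and nondecreasing, with $\phi(0)=0$, and let $\Phi(\xi)=\int_0^\xi\phi$. Testing with $\phi(v)$ shows that $\int\Phi(v)\,dx$ is nonincreasing and that
$$\int_0^\infty\mathcal E(v,\phi(v))\,dt\le\sup\phi. \tag{3.3}$$
By approximation, $\int(v-h)_+dx$ is nonincreasing for each $h\ge0$. In particular $\|v(\cdot,t)\|_1\le1$.

The choice $\phi(\xi)=\min\{\xi,h\}$ gives $\int_0^\infty\mathcal E(\min\{v,h\})\,dt\le h$. By (2.6),
$$|\{(x,t):v\ge h\}|\le Ch^{-q}\quad(h\ge1),\qquad q:=p-1+\frac{s_0p}n. \tag{3.4}$$
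Condition (1.2) says that $q>1$. Fix $\gamma>0$ with $m:=(1+\gamma)(p-1)<q$. The layer-cake formula gives
$$\int_0^t\int_{B_3}(1+v)^m\le Ct^{1-m/q}\qquad(t\le1). \tag{3.5}$$

Next take $\phi(\xi)=1-(1+\xi)^{-\gamma}$ in (3.3). This gives
$$\int_0^\infty\iint|[v]|^p(1+\bar v)^{-1-\gamma}K\le C.$$
Let $\zeta$ be a cutoff in $B_2$ equal to $1$ on $B_{3/2}$. By Hölder's inequality, (2.2) and (3.5),
$$\int_0^t|\mathcal E(v,\zeta)|\le C\Big(\int_0^t\iint(1+\bar v)^m|[\zeta]|^pK\Big)^{1/p}\le Ct^{(1-m/q)/p}.$$
The absorption term is also controlled by (3.5). Testing (3.1) with $\zeta$ therefore gives $\int_{B_2}v(\cdot,t)\ge\frac12$ for $t\le T_1$, if $T_1$ is small.

By monotonicity and (3.4), $t\int(v(\cdot,t)-h)_+\le Ch^{1-q}$. Choose $h=h(T)$ so that $\int(v(\cdot,t)-h)_+\le\frac18$ for $t\ge T$, and let $a=1/(8|B_2|)$. For $T\le t\le T_1$,
$$\tfrac12\le\tfrac18+\tfrac18+h\,|\{v(\cdot,t)\ge a\}\cap B_2|.$$
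So we may take $\alpha(T)=1/(4h)$. ∎

**Lemma 3.2 (from measure to a pointwise bound).** *Given $\alpha>0$ and $d\in(0,1]$, there is $\delta\in(0,\frac12)$ with the following property. Put $S=d\max\{1,\delta^{2-p}\}$. Let $w\in C([0,S];L^2)\cap L^p(0,S;V)$ be a bounded nonnegative supersolution of the equation in (3.1), with*
$$|\{w(\cdot,t)\ge1\}\cap B_2|\ge\alpha\qquad(0<t<S).$$
*Then $w(\cdot,t')\ge\delta/2$ in $B_{3/2}$ for some $t'\in(0,S]$. If $p\ge2$, one can take $t'=S$.*

*Proof.* Let $\eta$ be a cutoff in $B_3$ equal to $1$ on $B_{5/2}$. Put
$$\phi(\xi)=\big((\xi+\delta)^{1-p}-(1+\delta)^{1-p}\big)_+,\qquad f=\log\frac{1+\delta}{\min\{w,1\}+\delta}.$$
We claim that
$$F([w])[\phi(w)\eta^p]\le-c|[f]|^p\min\{\eta(x),\eta(y)\}^p+C|[\eta]|^p. \tag{3.6}$$
By symmetry assume $w(x)>w(y)$. Let $X$ and $Y$ be the values of $\min\{w,1\}+\delta$ at $x$ and $y$, and let $\xi=1-Y/X\in[0,1)$. If $w(x)\le1$, then $[w]=X-Y$. Otherwise $[w]\ge X-Y$ and $[\phi(w)\eta^p]\le0$. In both cases the left side of (3.6) is at most
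$$(X-Y)^{p-1}[\phi(w)\eta^p]\le\xi^{p-1}|[\eta^p]|-\xi^{p-1}\big((1-\xi)^{1-p}-1\big)\eta(y)^p.$$
Checking the limits $\xi\to0$ and $\xi\to1$ shows that
$$\xi^{p-1}\big((1-\xi)^{1-p}-1\big)\ge c|\log(1-\xi)|^p=c|[f]|^p\ge c\xi^p.$$
By Young's inequality, $\xi^{p-1}|[\eta^p]|\le\epsilon\xi^p\eta(y)^p+C_\epsilon|[\eta]|^p$. Taking $\epsilon$ small proves (3.6).

Test with $\phi(w)\eta^p$. The absorption term is at most $CS$, since $w^{p-1}\phi(w)\le1$. The time term is at most
$$C\int_0^1(\xi+\delta)^{1-p}d\xi\le C\,\frac Sd\log\frac2\delta.$$
At each time, $f$ vanishes on a subset of $B_2$ of measure at least $\alpha$. Thus (3.6), (2.2) and (2.5) give
$$\int_0^S\int_{B_2}f^p\le C_{\alpha,d}\,S\log(2/\delta).$$
On $\{w<\delta\}$ we have $f\ge\log\frac1{2\delta}$. Since $p>1$, it follows that
$$|\{w<\delta\}\cap(B_2\times(0,S))|\le\epsilon(\delta)S,\qquad\text{where }\epsilon(\delta)\to0\text{ as }\delta\to0.$$

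At least half of $(0,S)$ is covered by disjoint subintervals of length $d\delta^{2-p}$. If $p\ge2$, there is just one, namely $(0,S)$. Over one of these intervals, with left endpoint $t_1$, the set $\{w<\delta\}\cap(B_2\times\mathbb R)$ has measure at most $2\epsilon(\delta)d\delta^{2-p}$. Choose $\delta$ with $2\epsilon(\delta)\le\nu_d$, and apply Lemma 2.1(1) to $z=1-\delta^{-1}w(x,t_1+\delta^{2-p}t)$. ∎

**Proposition 3.3.** *There is $T_0>0$ with the following property. Call a compact interval $\mathcal I$ admissible if $\mathcal I\subset[T_0,\infty)$ when $p>2$, and if $\mathcal I\subset(0,T_0]$ when $p\le2$. For $v_0$ as in Lemma 3.1 and admissible $\mathcal I$,*
$$v\ge c_{\mathcal I}>0\quad\text{in }B_1\times\mathcal I,$$
*where $c_{\mathcal I}$ depends only on the data and $\mathcal I$.*

*Proof.* Let $b(t)$ be positive, nondecreasing and $C^1$. Introduce a new time by $d\vartheta=b^{2-p}dt$, and put $w=bv$. Then
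$$\partial_\vartheta w+\mathcal Lw+AF(w)=b^{p-2}b'v\ge0,$$
so $w$ is a supersolution for the reparametrised kernel.

*Case $p>2$.* For $t\ge T_1$, put $\mu=(T_1/t)^{1/(p-2)}\le1$. The solution with datum $\mu v_0$ lies below $v$. By scaling and Lemma 3.1,
$$|\{v(\cdot,t)\ge a\mu\}\cap B_2|\ge\alpha(T_1).$$
Take $b(t)=a^{-1}(t/T_1)^{1/(p-2)}$. Then $\vartheta=a^{p-2}T_1\log(t/T_1)$ ranges over $[0,\infty)$. Apply Lemma 3.2 with $d=1$, and define $T_0$ by $\vartheta(T_0)=S$. We get $v(\cdot,T_0)\ge c$ in $B_{3/2}$. Now use (3.2) with $h\le c$ so small that $\nu h^{2-p}\ge\max\mathcal I$.

In the other two cases, let $T_0=T_1$, $d_0=\frac12\min\mathcal I$ and $\alpha=\alpha(d_0)$, and fix $T\in\mathcal I$.

*Case $p=2$.* Apply Lemma 3.2, with $d=d_0$, to $v/a$ on $[T-d_0,T]$.

*Case $p<2$.* Take $\delta$ from Lemma 3.2 with $d=1$, so that $S=1$. Put
$$b(t)=\frac\delta2\Big(\frac{\nu}{T-t}\Big)^{1/(2-p)}.$$
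Choose $d_1\le d_0$, independent of $T$, so that $b\ge1/a$ on $[T-d_1,T)$. On this interval
$$\vartheta=(\delta/2)^{2-p}\,\nu\log\frac{d_1}{T-t}$$
ranges over $[0,\infty)$. Lemma 3.2 gives a time $t_1$ with $\vartheta(t_1)\le1$ and
$$v(\cdot,t_1)\ge h:=\frac{\delta}{2b(t_1)}\quad\text{in }B_{3/2}.$$
The bound $\vartheta(t_1)\le1$ bounds $h$ below in terms of the data and $\mathcal I$. By the choice of $b$, we have $\nu h^{2-p}=T-t_1$. So (3.2) gives $v(\cdot,T)\ge h/2$ in $B_1$. ∎

## 4. Comparison

In this section $u$ is a weak supersolution of (1.1) in $B_4\times I$, it is nonnegative there, and $[t_1,t_2]\subset I$.

**Lemma 4.1.** *There are $c_1,C_1>0$ with the following property. Let $v$ solve (3.1) starting at time $t_1$, with $0\le v_0\le H$. Let $\ell\ge0$ be absolutely continuous, with*
$$v_0-\ell(t_1)\le u(\cdot,t_1)\ \text{ in }B_3,\qquad\ell'=A\mathcal N-f.$$
*Suppose either that $f=0$, or that (L) holds and*
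$$0\le f\le c_1(1-s)(\mathcal P-C_1H^{p-1})_+.$$
*Then $u\ge v-\ell$ in $B_3\times[t_1,t_2]$.*

*Proof.* Put $z=(v-\ell-u_+)_+$. It vanishes outside $B_3$ and satisfies $0\le z\le H$. It is an admissible test function for both equations; note that the Steklov averages of $v-\ell-u_+$ are also nonpositive outside $B_3$.

On $\{z>0\}$ we have $u<v$. So (2.3) gives
$$\mathcal E(u,z)-\mathcal E(u_+,z)\le A\int(v^{p-1}+\mathcal N)z\,dx.$$
Subtracting the equations, we obtain
$$\frac12\frac d{dt}\int z^2\,dx+\mathcal E(v,z)-\mathcal E(u_+,z)\le f\int z\,dx. \tag{4.1}$$
The integrand $(F([v])-F([u_+]))[z]$ is nonnegative by monotonicity. Since $z(\cdot,t_1)=0$, this settles the case $f=0$.

Under (L), keep only the pairs with $z(x)>0$ and $u(y)>4H$, together with the symmetric pairs. For these, $z(y)=0$ and
$$F([v])-F([u_+])\ge(u(y)-H)^{p-1}-H^{p-1}\ge c\,u(y)^{p-1}.$$
Also $K\ge c(1-s)(1+|y|)^{-N}$ for $x\in B_3$. Hence
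$$\mathcal E(v,z)-\mathcal E(u_+,z)\ge c_1(1-s)(\mathcal P-C_1H^{p-1})_+\int z\,dx,$$
and (4.1) again gives $z=0$. ∎

The first consequence is a weak Harnack inequality that is uniform in $s$ and needs only (U) and (C). For the local equation with $p>2$, an estimate of this type is due to Kuusi [Ku].

**Corollary 4.2.** *Suppose that $\int_{B_{3/2}}u(\cdot,t_1)>\mu>0$ and that $\mu^{p-2}(t_2-t_1)$ lies in an admissible interval $\mathcal I$. Then*
$$u(\cdot,t_2)\ge c_{\mathcal I}\,\mu-A\int_{t_1}^{t_2}\mathcal N\quad\text{in }B_1.$$

*Proof.* Choose a bounded $v_0$ of mass $\mu$ with $0\le v_0\le u(\cdot,t_1)\mathbf 1_{B_{3/2}}$. Apply Lemma 4.1 with $\ell=A\int_{t_1}^t\mathcal N$, and then the rescaled Proposition 3.3. ∎

The second consequence uses long jumps as a source. It is a variant of the barrier in [P] and of the moving levels in [CDS].

**Corollary 4.3.** *Assume (L). Let $H>0$ and $t_1<0\le t_2\le t_1+\nu H^{2-p}$. If*
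$$c_1(1-s)\int_{t_1}^0(\mathcal P-C_1H^{p-1})\,dt\ge H,$$
*then $u(\cdot,t_2)\ge H/2-A\int_{t_1}^{t_2}\mathcal N$ in $B_1$.*

*Proof.* Choose $f$ as in Lemma 4.1, supported in $[t_1,0]$, with $\int f=H$. Take $v_0=H\mathbf 1_{B_3}$ and $\ell=H+\int_{t_1}^t(A\mathcal N-f)\ge0$. The claim follows from Lemma 4.1 and (3.2). ∎

## 5. A large value forces mass

By scaling, it suffices to prove Theorems 1 and 2 for $(x_0,t_0)=(0,0)$ and $k=r=1$; the scaling replaces $\mathcal T$ by $\mathcal T/k$. In Sections 5 and 6, $u$ satisfies (H) with this normalisation. Thus $J=(-\theta,2\theta)$ and $\mathcal T=\int_J\mathcal N$.

To avoid assuming continuity, put
$$u^*(x,t)=\lim_{\rho\downarrow0}\ \sup_{B_\rho(x)\times(t-\rho,t)}u.$$
If $\sup_Qu>M$ on an open set $Q$, then $u^*>M$ at some Lebesgue point in $Q$.

**Proposition 5.1.** *There are $\sigma_0,\varepsilon_1\in(0,1)$ and $C_2$, depending only on the data, with the following property. Suppose that $x'\in B_{5/4}$, $u^*(x',t')\ge\frac18$, $0<\sigma\le\sigma_0$ and $I':=[t'-C_2\sigma^{s_0p},t']\subset J$.*

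*(a) If (UJS) holds and $\mathcal T\le\varepsilon_1$, then $\int_{B_{3/2}}u(\cdot,t_1)>\varepsilon_1\sigma^n$ for some $t_1\in I'$.*

*(b) If $p\ge2$, then $\int_{I'}\mathcal P\,dt\ge\varepsilon_1\sigma^N$.*

*Proof.* **The stopping argument.** Let $e=n$ in (a) and $e=N$ in (b). Put $M_j=2^j/8$ and $r_j=\sigma2^{-j/e}$. Start at index $0$ from the point $(x',t')$. Given $(x_j,t_j)$ with $u^*(x_j,t_j)\ge M_j$, set
$$Q_j=B_{4r_j}(x_j)\times(t_j-M_j^{2-p}r_j^{sp},\,t_j).$$
Stop if $u\le2M_j$ in $Q_j$. Otherwise choose $(x_{j+1},t_{j+1})\in Q_j$ with $u^*\ge M_{j+1}$ there.

We have $\sum r_j\le C\sigma$ and
$$\sum_jM_j^{2-p}r_j^{sp}\le C\sigma^{s_0p}\sum_j2^{-j(p-2+s_0p/e)}\le C_2\sigma^{s_0p}.$$
For $e=n$, the last step uses (1.2). So all $Q_j$ lie in $B_{3/2}\times I'$ if $\sigma_0$ is small. The process stops because $u$ is locally bounded.

Let $(x_*,t_*)$, $M$ and $r$ be the final values, and define $\tilde u$ by (2.1). We continue to write $K$ for the rescaled kernel. Then
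$$Mr^e=\sigma^e/8,\qquad 0\le\tilde u\le2\ \text{ in }B_4\times(-1,0),\qquad\tilde u^*(0,0)\ge1.$$
A change of variables, using $M\ge\frac18$, $|x_*|\le\frac32$ and $r+|y-x_*|\ge r(1+|y|)/3$, gives
$$\int_{-1}^0\tilde{\mathcal N}\le C\mathcal T,\qquad\int_{-1}^0\tilde{\mathcal P}\le\frac{C}{Mr^N}\int_{I'}\mathcal P. \tag{5.1}$$

We will apply Lemma 2.1(1) to $z=\tilde u-\frac14$, with $\rho=\frac12$, on an interval $[-d,0]$. Its conclusion would contradict $\tilde u^*(0,0)\ge1$, so one of its two smallness hypotheses must fail.

**Proof of (b).** Take $d=1$. The set $\{z>4\}$ lies outside $B_4$, so $g\le C(1-s)\tilde{\mathcal P}$. Also $|\{z>0\}\cap(B_1\times(-1,0))|\le C\int_{-1}^0\tilde{\mathcal P}$. Hence $\int_{-1}^0\tilde{\mathcal P}\ge c$, and (5.1) proves (b).

**Proof of (a).** Put
$$\mathfrak m=\max_{-1\le t\le0}\int_{B_4}\tilde u\,dx,\qquad G(x,t)=\int_{\{\tilde u(\cdot,t)>4\}}\tilde u(y,t)^{p-1}K\,dy.$$
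We show that the equation bounds $G$ in terms of $\mathfrak m$.

Let $\eta$ be a cutoff in $B_3$ equal to $1$ on $B_2$. For $x\in B_3$ and $|y|\ge4$,
$$F(\tilde u(y)-\tilde u(x))\ge2^{1-p}\tilde u(y)^{p-1}\mathbf 1_{\{\tilde u(y)>4\}}-(2+\tilde u_-(y))^{p-1}. \tag{5.2}$$
Test the equation for $3-\tilde u$ with $(3-\tilde u)\eta^p$. Use (2.7) on $B_4\times B_4$, and use (5.2), (2.3) and (5.1) for the remaining pairs. Since $\mathcal T\le1$, this gives
$$\int_{-1}^0\iint_{B_4\times B_4}|[\tilde u]|^p\bar\eta^pK\le C.$$
By Hölder's inequality and (2.2), for $0<d\le1$,
$$\int_{-d}^0\iint_{B_4\times B_4}|[\tilde u]|^{p-1}|[\eta^p]|K\le Cd^{1/p}.$$
Now test the equation for $\tilde u$ with $\eta^p$ on $(-d,0)$. We obtain
$$\int_{-d}^0\int\eta(x)^p\int_{|y|\ge4}F(\tilde u(y)-\tilde u(x))K\le\mathfrak m+Cd^{1/p}.$$
By (5.2), (2.3) and (5.1), it follows that
$$\int_{-d}^0\int_{B_2}G\le C(\mathfrak m+d^{1/p}+\mathcal T).$$
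Condition (UJS), with radius $1$, gives $\sup_{B_1}G(\cdot,t)\le C\int_{B_2}G(\cdot,t)$. Hence
$$\int_{-d}^0g\,dt\le C(\mathfrak m+d^{1/p}+\mathcal T).$$

Fix $d$ so that $Cd^{1/p}\le\frac18$. If $\mathfrak m$ and $\mathcal T$ are both small, then (2.8) holds, and also
$$|\{z>0\}\cap(B_1\times(-d,0))|\le4\mathfrak m\le\nu_d.$$
This is impossible. So $\mathfrak m\ge c$ when $\mathcal T$ is small. In the original variables, at some time in $I'$,
$$\int_{B_{3/2}}u\ge cMr^n=c\sigma^n/8.$$
This proves (a). ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

We prove the following statement.

**Claim.** If $u^*(x',t')\ge\frac18$ at some point $(x',t')\in B_{5/4}\times(-\frac34\theta,0)$, then $u\ge c-C\mathcal T$ in $B_1\times[t'+\frac\theta2,2\theta)$. Here $c$ and $C$ depend on the data and $\theta$.

Hypothesis (H) supplies such a point, so the Claim implies (1.3).

Since $u\ge0$ in $B_1\times J$, we may assume $\mathcal T\le\varepsilon_1$. We choose $\sigma\le\sigma_0$, with $\mu=\varepsilon_1\sigma^n$, so that
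$$C_2\sigma^{s_0p}\le\theta/4\qquad\text{and}\qquad\mathcal I:=\mu^{p-2}[\theta/2,3\theta]\ \text{ is admissible}.$$

- If $p>2$, fix $\sigma\le\sigma_0$ with $C_2\sigma^{s_0p}\le\frac14$, and let $\theta_0=\max\{1,2T_0\mu^{2-p}\}$.
- If $p\le2$, define $\sigma$ by $C_2\sigma^{s_0p}=\theta/4$. Then $3\theta\mu^{p-2}=C\sigma^{s_0p+n(p-2)}$, which tends to $0$ with $\theta$ by (1.2). So any small enough $\theta_0$ works.

Proposition 5.1(a) gives $t_1\in(-\theta,t']$ with $\int_{B_{3/2}}u(\cdot,t_1)>\mu$. For $t\in[t'+\frac\theta2,2\theta)$ we have $t-t_1\in[\frac\theta2,3\theta]$. Corollary 4.2 then gives $u(\cdot,t)\ge c_{\mathcal I}\mu-A\mathcal T$ in $B_1$. ∎

### Proof of Theorem 2 for $p\ge2$

By (H), there is a point in $B_1\times(-\frac\theta2,0)$ where $u^*\ge\frac18$. Fix $\sigma\le\sigma_0$ with $C_2\sigma^{s_0p}\le\theta/4$. Proposition 5.1(b) gives
$$\int_{-3\theta/4}^0\mathcal P\,dt\ge\varepsilon_2:=\varepsilon_1\sigma^{n+p}.$$
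Choose $\beta>0$, depending on the data and $\theta$, such that
$$\beta\le c_1\varepsilon_2/2,\qquad C_1\theta\beta^{p-1}\le\varepsilon_2/2,\qquad\nu\beta^{2-p}\ge3\theta.$$
For $p=2$, the last condition holds if $\theta_0\le\nu/3$. Corollary 4.3, with $H=\beta(1-s)$ and $t_1=-\frac34\theta$, gives
$$u\ge\tfrac12\beta(1-s)-A\mathcal T\quad\text{in }B_1\times[0,2\theta).$$
This is (1.4). ∎

### Proof of Theorem 2 for $p<2$

Suppose first that $\sup_{B_{5/4}}u(\cdot,-\frac\theta2)>\frac18$. By $L^2$-continuity, $u^*>\frac18$ at some point of $B_{5/4}\times(-\frac34\theta,-\frac\theta2)$. The Claim then proves (1.4).

Suppose now that $u(\cdot,-\frac\theta2)\le\frac18$ in $B_{5/4}$. By (H), there is a point in $B_1\times(-\frac\theta2,0)$ where $u^*\ge\frac12$. Run the stopping argument from this point with
$$e=\max\Big\{n+p,\frac p{2-p}\Big\},\quad M_j=2^{j-1},\quad r_j=\sigma2^{-j/e},\quad Q_j=B_{4r_j}(x_j)\times(-\tfrac\theta2,t_j).$$
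Here $\sigma$ depends only on the data and is chosen so that $4\sum r_j<\frac14$. All the balls lie in $B_{5/4}$, and the process stops.

The rescaled solution at the final point satisfies
$$0\le\tilde u\le2\ \text{ in }B_4\times(-d,0),\qquad\tilde u(\cdot,-d)\le\tfrac14\ \text{ in }B_4,\qquad\tilde u^*(0,0)\ge1.$$
Since $e\ge p/(2-p)$, the length $d$ satisfies
$$0<d\le\theta M^{p-2}r^{-p}\le2\theta\sigma^{-p}\le\nu$$
if $\theta_0$ is small. By Lemma 2.1(2), condition (2.8) must fail for $z=\tilde u-\frac14$. As in (5.1), we get
$$\frac14<\int_{-d}^0g\le\frac{C(1-s)}{Mr^N}\int_{-\theta/2}^0\mathcal P.$$
Since $e\ge N$, we have $Mr^N\ge\sigma^{n+p}/2$. Therefore
$$(1-s)\int_{-\theta/2}^0\mathcal P\,dt\ge\varepsilon_3,$$
where $\varepsilon_3>0$ depends only on the data, and in particular not on $\theta$.

Let $H=c_1\varepsilon_3/2$. Decrease $\theta_0$ so that $C_1H^{p-1}\theta_0\le\varepsilon_3$ and $3\theta_0\le\nu H^{2-p}$. Corollary 4.3, with $t_1=-\frac\theta2$, gives $u\ge H/2-A\mathcal T$ in $B_1\times[0,2\theta)$. ∎

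## 7. Proof of Theorem 3

### A short exterior pulse

The idea of using such a pulse comes from the linear theory [BBK, CKW].

Let $B=B_r(x_1)$ and $D=B_{4r}(x_1)$, and let $E$ be a ball disjoint from $B_{5r}(x_1)$. Put
$$g(x)=\int_EK(x,y)\,dy,\qquad G=\sup_Dg<\infty.$$
For large $H$, put $\epsilon=H^{1-p}$. Let $u=0$ for $t\le0$. For $t>0$, let $u$ solve (1.1) in $D$ with zero initial value and exterior value $H\mathbf 1_E(x)\mathbf 1_{(0,\epsilon)}(t)$. Existence follows from monotonicity as in Section 3, and comparison with constants gives $0\le u\le H$. The function $u$ is a weak solution in $D\times\mathbb R$.

The function $v=u\mathbf 1_D$ satisfies
$$\partial_tv+\mathcal Lv=\mathbf 1_{(0,\epsilon)}(t)\,g(x)\big((H-v)^{p-1}+v^{p-1}\big)\quad\text{in }D. \tag{7.1}$$
The right side lies between $0$ and $2\epsilon^{-1}g\,\mathbf 1_{(0,\epsilon)}$. Test in turn with $(v-2G\min\{t/\epsilon,1\})_+$, with $\min\{v/h,1\}$ as $h\downarrow0$, and with $v$. This gives
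$$v\le2G,\qquad\int_Dv(\cdot,t)\le2\int_Dg,\qquad\int_0^\epsilon\mathcal E(v)\,dt\le4G^2|D|. \tag{7.2}$$

By the first bound, the bracket in (7.1) equals $\epsilon^{-1}(1+o(1))$ uniformly as $H\to\infty$. By the third, $\int_0^\epsilon\mathcal E(v,\varphi)\,dt=O(\epsilon^{1/p})$ for each $\varphi\in C_c^\infty(D)$. Hence
$$v(\cdot,\epsilon)\to g\quad\text{weakly-* in }L^\infty(D). \tag{7.3}$$

Fix $0<k<\sup_Bg$; if there is no such $k$, the bounds on $g$ below are trivial. For large $H$, (7.3) gives $\sup_Bv(\cdot,\epsilon)>k$. By $L^2$-continuity, (H) then holds at $(x_1,\epsilon)$, with $\mathcal T=0$.

### Proof of (a)

By (1.3) and (7.2), $k\le2C|B|^{-1}\int_Dg$. Hence $\sup_Bg\le2C|B|^{-1}\int_Dg$.

Let $E$ run through the balls with rational centre and radius. Lebesgue differentiation gives
$$K(x,y)\le\frac{2C}{|B|}\int_DK(z,y)\,dz\qquad\text{for a.e. }x\in B,\ |y-x_1|>5r.$$
Given $\rho$, take $r=\rho/5$ and a rational point $x_1$ with $|x-x_1|<r$. Then $D\subset B_\rho(x)$, and $|x-y|\ge2\rho$ implies $|y-x_1|>5r$. This proves (UJS). ∎

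### Proof of (b)

Constants here may depend on $s$ and $C_s$. By (1.4) and $L^2$-continuity, $k\le C_sv(\cdot,\epsilon)$ in $B$. By (7.3), $\sup_Bg\le C_s\inf_Bg$. Differentiating as before and using the symmetry of $K$, we get
$$\sup K\le C_s^2\inf K\quad\text{on }B_r(x_1)\times B_r(y_1),\qquad\text{whenever }|x_1-y_1|\ge6r. \tag{7.4}$$

Let $B'$ be any ball, of radius $\rho$. Apply (C) on $B'$ to a linear function with gradient of length $1/\rho$. The left side is at least $c\rho^{n-sp}$. By (U), the pairs with $|x-y|<\delta\rho$ contribute at most $C\delta^{(1-s)p}\rho^{n-sp}$ to the right side. For a small fixed $\delta\le\frac12$, it follows that $K\ge c\rho^{-N}$ on a subset of positive measure of
$$\Sigma=\{(x,y)\in\Lambda B'\times\Lambda B':|x-y|\ge\delta\rho\}.$$

Any two points of $\Sigma$ can be joined by a chain of overlapping product sets as in (7.4), after exchanging $x$ and $y$ in one of them if necessary when $n=1$. By compactness and scaling, the length of the chain is bounded independently of $B'$. So $K\ge c\rho^{-N}$ a.e. on $\Sigma$. Since $B'$ is arbitrary, (L) follows. ∎

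### Proof of (c)

Constants now depend only on $n,p,s_0$. Let $v$ solve (1.1) in $B_5\times(0,\infty)$, with zero exterior values and $v(\cdot,0)=\mathbf 1_{B_5}$. Put $u=1-v$ for $t>0$ and $u=0$ for $t\le0$. Then $0\le u\le1$, and $u$ is a weak solution in $B_5\times\mathbb R$. Bounded weak solutions for this kernel are continuous [Li, Theorem 1.1], so $u$ is continuous there.

The energy identity and (2.4) on $B_{10}$ give $\int_0^\infty\int v^p\le C$. So there is $T$, independent of $s$, such that $u>\frac12$ somewhere in $B_1\times(0,T)$. Let $k\in(0,\frac12)$ be chosen below. Let $t_0\in(0,T)$ be the first time at which $\max_{\overline B_1}u=k$, and let $x_0\in\overline B_1$ be a point where this maximum is attained.

Put $U=\min\{u,k\}$. It equals $u$ in $B_1\times(0,t_0)$, and both functions take values in $[0,1]$. Hence
$$\partial_tU+\mathcal LU\le C_3(1-s)\quad\text{in }B_{3/4}\times(0,t_0).$$

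Fix $m\ge4$ with $(m-1)(p-2)\ge2$. Choose $\psi\ge0$, bounded in $C^3(\mathbb R^n)$, with $\psi=(4|x|^2-1)_+^m$ in $B_1$ and $\psi\ge1$ outside $B_{3/4}$. In $B_1$ we have $|\nabla\psi|^{p-2}|D^2\psi|\le C\psi$. For $x\in B_1$ and $|h|\le1$, Taylor's formula gives
$$
\begin{aligned}
&\big|F(\psi(x)-\psi(x+h))+F(\psi(x)-\psi(x-h))\big|\\
&\qquad\le C\big(|\nabla\psi(x)||h|+|h|^2\big)^{p-2}\big(|D^2\psi(x)||h|^2+|h|^3\big)\\
&\qquad\le C\psi(x)|h|^p+C|h|^{p+\min\{1,p-2\}}.
\end{aligned}
$$
Integrate against $(1-s)|h|^{-N}$, and use the boundedness of $\psi$ for $|h|>1$. This gives
$$|\mathcal L\psi|\le C_4(\psi+1-s)\quad\text{in }B_1.$$

Since $p>2$, we can fix $k$, independent of $s$, with $C_4(2k)^{p-1}\le k/T$. Then
$$W=k(1+t/T)\psi+(C_3+C_4)(1-s)t$$
satisfies $\partial_tW+\mathcal LW\ge C_3(1-s)$ in $B_{3/4}\times(0,t_0)$. Moreover $W\ge U$ outside $B_{3/4}$ and at $t=0$. Testing with $(U-W)_+$ gives $U\le W$.

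As $\psi=0$ in $B_{1/2}$, we conclude that
$$u(x_0,t_0)=k,\qquad u(\cdot,t_0)\le C(1-s)\ \text{ in }B_{1/2}.$$
The ball $B_1(x_0)$ meets $B_{1/2}$, and $B_4(x_0)\subset B_5$. By continuity, (1.4) with $r=1$ forces $k\le C_s\,C(1-s)$. ∎
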